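# Lévy's theorem on metric graphs by repeated reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu and Werner extended Lévy's identity between reflected Brownian motion and Brownian motion minus its infimum to the Gaussian free field on any finite metric graph. We give a short proof. Replace local time by the least number of crossings of $[-\varepsilon,\varepsilon]$ along a path from the boundary. The Lévy transform then becomes a composition of reflections, so it preserves the law of the field exactly, and it remains to let $\varepsilon\to0$. The same reflections give Lupu and Werner's formula for the law of the local time distance between two parts of the boundary.

## 1. Statements and prior work

### Setting

Let $G$ be a finite connected metric graph with vertex set $V$. Each edge $e$ is a closed segment of length $R(e)\in(0,\infty)$ with endpoints $e^-,e^+$. Fix a non-empty boundary $A\subseteq V$ and boundary values $h:A\to\mathbb R$.

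Let $W^t_{p,q}$ be the law of the Brownian bridge of duration $t$ from $p$ to $q$, multiplied by $(2\pi t)^{-1/2}e^{-(p-q)^2/2t}$. Define a measure on continuous functions on $G$ by

$$
\mu_h=\int\ \bigotimes_e W^{R(e)}_{u(e^-),\,u(e^+)}\ \prod_{v\in V\setminus A}du(v),\qquad u|_A=h, \tag{1}
$$

and let $Z(h)$ be its total mass. The *Gaussian free field* (GFF) $\phi$ with boundary values $h$ has law $\mu_h/Z(h)$. It is the discrete GFF on $V$, interpolated by independent Brownian bridges. The local times at zero of these bridges, normalised as in Tanaka's formula, form a finite atomless measure $L$ carried by $\{\phi=0\}$.

For $x\in G$, a non-empty set $B\subseteq A$ and a continuous function $f$, put

$$
\delta_B(x)=\min_{\gamma:B\to x}L(\gamma),\qquad
I_f(x)=\min\Big(0,\ \max_{\gamma:A\to x}\ \min_\gamma f\Big).
$$

Here a path $\gamma$ is a finite concatenation of subsegments of edges, possibly a single point. By erasing loops we may restrict to the finitely many simple paths, so optimal paths exist. Allowing all continuous paths changes nothing, since the image of such a path contains a simple path with the same endpoints.

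The main theorem is the following.

**Theorem 1** (Lupu–Werner [LW, Proposition 1]). *If $h\ge0$, then the pairs of fields $(|\phi|,\delta_A)$ and $(\phi-I_\phi,-I_\phi)$ have the same law.*

We also prove the other principal result of [LW]. Let $C(x,y)$, for $x,y\in A$, be the conductances of the electrically equivalent network on $A$. They are characterised by

$$
\min_{u|_A=h}\ \sum_e\frac{(u(e^+)-u(e^-))^2}{R(e)}=\sum_{\{x,y\}\subseteq A}C(x,y)\,(h(x)-h(y))^2\quad\text{for all }h. \tag{2}
$$

**Theorem 2** (Lupu–Werner [LW, Proposition 10]). *Partition $A$ into non-empty sets $B$ and $B'$. Suppose that on each of them $h$ is either non-negative or non-positive. Let $\Delta=\min_{y\in B'}\delta_B(y)$. Then for every $\ell>0$,*

$$
\mathbb P(\Delta\ge\ell)=\prod_{x\in B,\ y\in B'}\exp\Big(-\tfrac12C(x,y)\big[(|h(x)|+|h(y)|+\ell)^2-(h(x)-h(y))^2\big]\Big).
$$

### Previous proofs

The half-line version of Theorem 1 is due to Lévy, and the case of one Brownian bridge to Bertoin and Pitman [BP]. For general graphs, the only complete proofs of Theorems 1 and 2 that I know are those of [LW].

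Their proof of Theorem 1 uses seven lemmas. It explores the field with several particles synchronised by local time and derives a system of stochastic differential equations by Girsanov's theorem. Using variational formulas for effective conductances, it shows that this system characterises the GFF. It concludes by induction on the number of edges. Their proof of Theorem 2 needs a further martingale, verified by a long Itô computation, and a second induction. Section 2.1 of [LW] also outlines, informally, an approach through random walk approximations.

### What is new

Theorems 1 and 2 are not new. The contribution is their proof, which goes through exact identities at each scale $\varepsilon>0$.

From now on $A=B\sqcup B'$, with $B\ne\emptyset$ and $h\ge0$ on $B$. **For Theorem 1, take $B=A$ and $B'=\emptyset$.** We write $\mu_{h,g}$ and $Z(h,g)$ when the boundary values are $h$ on $B$ and $g$ on $B'$.

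Fix $\varepsilon>0$ and put $a_k=(-1)^k\varepsilon$. Let $f$ be continuous on $G$ and non-negative on $B$. For a path $\gamma$, let $n(\gamma)$ be the largest $k\ge0$ such that $f$ takes the values $a_1,\dots,a_k$ in this order along $\gamma$. This number is finite by uniform continuity. Define the *crossing distance*

$$
N(x)=\min_{\gamma:B\to x}n(\gamma).
$$

Again it suffices to consider simple paths. In probabilistic statements, $N$ is computed from $f=\phi$.

**Proposition 3.** *Let $\varepsilon>0$.*

*(a) If $B=A$, then $(-1)^N\phi-2\varepsilon N$ has the same law as $\phi$.*

*(b) Let $B'\neq\emptyset$ and $g=h|_{B'}$. If $m\ge1$ is an integer with $(-1)^mg\le0$, then*

$$
\mathbb P(N\ge m\text{ on }B')=\frac{Z(h,-|g|-2\varepsilon m)}{Z(h,g)}.
$$

The probabilistic inputs are two classical facts about one-dimensional Brownian motion: the reflection principle and the approximation of local time by crossings. We need no exploration process, no system of stochastic differential equations and no induction on the graph.

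Several ingredients have precedents. Invariance under sign changes of clusters is due to Lupu [L], who used it to compute two-point connection probabilities; see also the account in [W]. Cohen-Alloro and Peled [CP] prove a reflection principle for random surfaces by cluster reflections. Lemma 4 below is a version of this known symmetry, and we prove it directly. For the two-dimensional continuum GFF, Aru and Sepúlveda [AS, Section 6] study approximate Lévy transforms whose labels encode an integer distance to the boundary. The new step here is Lemma 5, which identifies the result of repeated reflections on an arbitrary graph.

## 2. One reflection

We use the reflection principle in the following form. Restrict all bridge measures to paths that have a zero. Then changing the sign of the path after its first zero carries $W^t_{p,q}$ to $W^t_{p,-q}$. By time reversal, changing the sign before the last zero carries $W^t_{p,q}$ to $W^t_{-p,q}$. Composing these maps with the global sign change gives:

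> **(R)** Multiply the parts of the path before its first zero, between its first and last zeros, and after its last zero by any fixed signs $s,s',s''$. On paths with a zero, this carries $W^t_{p,q}$ to $W^t_{sp,\,s''q}$.

Let $b<0$, and let $f$ be continuous on $G$ and non-negative on $B$. Let $K_b(f)$ be the set of points joined to $B$ by a path on which $f\ne b$. Define

$$
T_bf=\begin{cases}f&\text{on }K_b(f),\\ 2b-f&\text{elsewhere.}\end{cases}
$$

This function is continuous, because $f=b$ on $\partial K_b(f)$. Let $D(b)$ be the event $K_b(f)\cap B'=\emptyset$, that is, the event that every path from $B$ to $B'$ meets $\{f=b\}$.

**Lemma 4.** *The map $T_b$ carries $\mu_{h,g}|_{D(b)}$ to $\mu_{h,2b-g}|_{D(b)}$. In particular, if $B=A$, it preserves the law of $\phi$.*

*Proof.* Subtract $b$ from all values. We then reflect at level $0$, and $h>0$ on $B$.

Fix a set $O$ of edges, and restrict to the event that $O$ is exactly the set of edges on which $f$ has no zero. The restricted measure still has the form (1), with each factor restricted to paths without a zero if $e\in O$, and to paths with a zero otherwise.

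Put $\sigma(v)=1$ if the vertex $v$ lies in $B$ or is joined to $B$ by edges of $O$, and $\sigma(v)=-1$ otherwise. The vertices in $K_0(f)$ are those with $\sigma=1$. Hence $T_0$ acts on each edge separately:

- If $e\in O$, it multiplies the path by $\sigma(e^-)=\sigma(e^+)$.
- If $e\notin O$, it acts as in (R), with signs $\sigma(e^-),-1,\sigma(e^+)$.

In both cases the effect on the corresponding factor of (1) is to replace $u$ by $\sigma u$. The change of variables $u\mapsto\sigma u$ preserves Lebesgue measure. The event $D(0)$ holds exactly for those $O$ for which $\sigma=-1$ on $B'$, and then the boundary values become $(h,-g)$. Summing over these $O$ proves the lemma. ∎

## 3. Repeated reflection

Let $f$ be continuous on $G$ and non-negative on $B$. Its crossing distance vanishes on $B$ and has two elementary properties. First,

$$
(-1)^{N(x)}f(x)>-\varepsilon\qquad\text{for all }x. \tag{3}
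$$

To see this, follow an optimal path to $x$ and put $k=N(x)$. At the $k$-th of the successive visits, or at the start if $k=0$, we have $(-1)^kf\ge0$. After that $f$ avoids $a_{k+1}$, so $(-1)^kf$ never reaches $-\varepsilon$.

Second, by concatenating paths,

$$
\text{if }N(y)\le k\text{ and }f\ne a_{k+1}\text{ on some path from }y\text{ to }x,\text{ then }N(x)\le k. \tag{4}
$$

For $n\ge0$ put

$$
f_n=(-1)^{N\wedge n}f-2\varepsilon\,(N\wedge n),\qquad b_n=-(2n+1)\varepsilon,
$$

so that $f_0=f$.

**Lemma 5.** *For every $n\ge0$, we have $K_{b_n}(f_n)=\{N\le n\}$ and $f_{n+1}=T_{b_n}f_n$.*

*Proof.* Let $K=\{N\le n\}$. By (3), $f(y)\ne a_{N(y)+1}$ for every $y$. So (4) gives $N\le N(y)$ near $y$, and $K$ is open.

If $x\in\partial K$, then $f(x)=a_{n+1}$. Otherwise (4), applied to a nearby $y\in K$, would put $x$ in the open set $K$. Since $N(x)>n$, it follows that

$$
f_n=(-1)^na_{n+1}-2\varepsilon n=b_n\quad\text{on }\partial K.
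$$

On the other hand, (3) gives

$$
f_n>-\varepsilon-2\varepsilon N\ge b_n\quad\text{on }K.
$$

An optimal path from $B$ to a point of $K$ stays in $K$, while any path from $B$ to a point outside $K$ meets $\partial K$. Hence $K=K_{b_n}(f_n)$.

Finally, $f_{n+1}=f_n$ on $K$, and outside $K$ we have

$$
f_{n+1}=-(-1)^nf-2\varepsilon(n+1)=2b_n-f_n.
$$

Thus $f_{n+1}=T_{b_n}f_n$. By induction, this also shows that each $f_n$ is continuous. ∎

**Proof of Proposition 3(a).** By Lemmas 4 and 5, every $\phi_n$ has the law of $\phi$. As $n\to\infty$, the fields $\phi_n$ converge pointwise to $(-1)^N\phi-2\varepsilon N$. ∎

## 4. Proof of Theorem 1

**Lemma 6.** *For each $x\in G$, we have $2\varepsilon N(x)\to\delta_B(x)$ in probability as $\varepsilon\to0$.*

*Proof.* We use Lévy's downcrossing theorem (see [RY, Chapter VI, §1]) in the following form. For a Brownian motion $\beta$, the number of crossings of $[-\varepsilon,\varepsilon]$ in either direction up to time $t$, multiplied by $2\varepsilon$, converges in probability to the local time $L_t$.

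For completeness, here is a proof. By symmetry assume $\beta_0\ge0$. Let $n_t$ be the count $n([0,t])$ for the function $\beta$. It differs from the number of crossings by at most one. We have

$$
(-1)^{n_t}\beta_t-2\varepsilon n_t=\beta_0+\int_0^t(-1)^{n_s}\,d\beta_s,\qquad
|\beta_t|-L_t=\beta_0+\int_0^t\operatorname{sgn}(\beta_s)\,d\beta_s .
$$

The first identity holds because its left side does not jump when $n_t$ does. The second is Tanaka's formula. Now $(-1)^{n_s}=\operatorname{sgn}(\beta_s)$ whenever $|\beta_s|\ge\varepsilon$. So $(-1)^{n_t}\beta_t$ is within $2\varepsilon$ of $|\beta_t|$, and the difference of the two integrals tends to $0$ in $L^2$ by the Itô isometry. Hence $2\varepsilon n_t\to L_t$.

Now fix a simple path $\gamma$ from $B$ to $x$, and cut it into finitely many segments, each contained in one half of an edge. Given the vertex values, the law of $\phi$ on a half-edge, read from its vertex, is absolutely continuous with respect to that of Brownian motion. Crossing numbers do not depend on orientation, and each cut changes their total by at most one. Therefore $2\varepsilon n(\gamma)\to L(\gamma)$ in probability. Take the minimum over the finitely many simple paths. ∎

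**Proof of Theorem 1.** Take $B=A$, and put $\delta=\delta_A$ and $\psi=|\phi|-\delta$. Since $L$ is atomless and carried by $\{\phi=0\}$, the function $\delta$ is continuous, and it is locally constant on $\{\phi\ne0\}$.

By (3), $(-1)^N\phi$ is within $2\varepsilon$ of $|\phi|$. With Lemma 6, this shows that $(-1)^N\phi-2\varepsilon N\to\psi$ in probability at each point. By Proposition 3(a), the continuous fields $\psi$ and $\phi$ have the same finite-dimensional distributions, and hence the same law.

It remains to check that $I_\psi=-\delta$. Along a path from $A$ to $x$ that realises $\delta(x)$, we have $\psi\ge-\delta\ge-\delta(x)$. So $0\ge I_\psi(x)\ge-\delta(x)$, which settles the case $\delta(x)=0$.

If $\delta(x)>0$, take any path from $A$ to $x$, and let $y$ be its first point with $\delta(y)=\delta(x)$. Then $\delta$ is not constant near $y$, so $\phi(y)=0$ and $\psi(y)=-\delta(x)$. Hence $I_\psi(x)\le-\delta(x)$.

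Thus $(|\phi|,\delta)=(\psi-I_\psi,-I_\psi)$, and this pair has the law of $(\phi-I_\phi,-I_\phi)$. ∎

## 5. Proof of Theorem 2

We apply the same reflections and keep track of the boundary values on $B'$.

**Proof of Proposition 3(b).** Put $g_n=(-1)^ng-2\varepsilon n$, so that $g_{n+1}=2b_n-g_n$. Let $H_n=\{N\ge n\text{ on }B'\}$ and $D_n=D(b_n)$, and let $D_{-1}$ be the whole space. The intermediate value theorem gives $D_n\subseteq D_{n-1}$. By Lemma 5, $f\in H_{n+1}$ if and only if $f_n\in D_n$.

We claim that

$$
f\mapsto f_n\quad\text{carries}\quad\mu_{h,g}|_{H_n}\quad\text{to}\quad\mu_{h,g_n}|_{D_{n-1}}. \tag{5}
$$

This is trivial for $n=0$. If it holds for $n$, then by restriction $f\mapsto f_n$ carries $\mu_{h,g}|_{H_{n+1}}$ to $\mu_{h,g_n}|_{D_n}$. Applying $T_{b_n}$ and using Lemmas 4 and 5 gives (5) for $n+1$.

For $n=m$ we have $g_m=-|g|-2\varepsilon m<b_{m-1}<0$, while $h\ge0$ on $B$. So under $\mu_{h,g_m}$ every path from $B$ to $B'$ meets level $b_{m-1}$, and $D_{m-1}$ has full measure. Comparing total masses in (5) gives $\mu_{h,g}(H_m)=Z(h,g_m)$. Divide by $Z(h,g)$. ∎

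**Proof of Theorem 2.** Replacing $\phi$ by $-\phi$ if necessary, assume $h\ge0$ on $B$. Put $g=h|_{B'}$. Let $m\to\infty$ through odd integers if $g\ge0$, and through even integers otherwise. Take $\varepsilon=\ell/(2m)$. Proposition 3(b) gives

$$
\mathbb P\Big(2\varepsilon\min_{B'}N\ge\ell\Big)=\frac{Z(h,-|g|-\ell)}{Z(h,g)}. \tag{6}
$$

By Lemma 6, $\mathbb P(\Delta\ge\ell)$ equals the right side of (6) whenever $\ell$ is not an atom of the law of $\Delta$. By left-continuity, it does so for every $\ell>0$.

Completing the square in the Gaussian integral for the mass of (1), and using (2), gives

$$
Z(h)=Z(0)\exp\Big(-\tfrac12\sum_{\{x,y\}\subseteq A}C(x,y)\,(h(x)-h(y))^2\Big)
$$

for arbitrary boundary values $h$. In the ratio (6), the terms for pairs within $B$ cancel. So do the terms for pairs within $B'$, because $g$ has constant sign. The pairs with $x\in B$ and $y\in B'$ give the stated product. ∎
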